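\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\CB{{\mathcal B}}
\def\CS{{\mathcal S}}
\def\ts{\otimes}
\def\hb{{\mathsf b}}
\def\hB{{\mathsf B}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\title{Dynamical Noncommutative Spheres from Two Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that Sitarz's calculus on the dynamical noncommutative
$4$-spheres is the de Rham complex with its product twisted by two
commuting flows. This gives short proofs that it is a $4$-dimensional
cycle and that the instanton projector has charge $-1$. We also
trivialize the first Chern class by an explicit chain.
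\end{abstract}

\maketitle

\section{Introduction}

In the four-sphere of Connes and Landi \cite{CoLa} two complex
coordinates commute up to a constant phase $\lambda$. Its instanton
projector has vanishing lower Chern classes, so the top one is a
Hochschild cycle. Differential forms on such deformations were
constructed in \cite{CoDuVio}, and the instanton charge was computed
from a cycle in \cite{AsBo}.

Sitarz \cite{Sit} replaced the constant by $\lambda=e^{-i\phi(t)}$,
where $t$ is the central coordinate and $\phi$ is any smooth real
function on $[-1,1]$. His main result on the resulting algebra
$\CS^4_\lambda$ has three parts.
\begin{enumerate}
\item The calculus $\Omega(\CS^4_\lambda)$, defined by generators and
relations, vanishes above degree $4$. In degree $4$ it is free on a
central form $\omega$, and it has a closed graded trace with
$\int\omega=\frac83\pi^2$.
\item The instanton projector $e$ satisfies
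$-\frac1{8\pi^2}\int\Tr(e\,de\,de\,de\,de)=-1$.
\item There are chains $\chi,\xi$ with $ch_1(e)=\hB\chi+\hb\xi$, and
$ch_2(e)+\hB\xi$ is a Hochschild cycle representing the volume form.
\end{enumerate}
The only earlier proof we know for variable $\lambda$ is that of
\cite{Sit}. It derives commutation rules for higher forms, checks the
trace property on monomials and the Stokes formula on a list of
three-forms, and computes the Chern form entry by entry in the
noncommutative calculus. The difficulty is that all the rules contain
terms in $d\lambda$.

We prove (1)--(3) for every $\phi$, using no result of \cite{Sit}.
The idea is that the terms in $d\lambda$ are exactly those produced by
pulling back forms along rotations through the variable angle
$\phi/2$. Pullbacks respect products, $d$ and the integral, so the
axioms of a cycle are immediate. The same pullbacks turn $e$ into a
classical projector. For (3) a direct calculation replaces the
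comparison theorem between Hochschild homology and de Rham forms.

The tools have precedents. Our product is a two-sided version of
Zhang's twist of a graded algebra \cite{Zhang}, and a convergent
relative of the formal twists by commuting vector fields used on forms
by Aschieri and Castellani \cite{AsCa}. That a Zhang twist disappears
on suitably graded matrices is a theorem of Sierra \cite{Sierra};
for constant $\lambda$, equivariant projectors are deformed explicitly
in \cite{Cacic}. Multiplication by the differential of the radius is
used in \cite{AsBo} to study forms on twisted spheres. Our
contribution is to recognize the calculus of \cite{Sit} as such a
twist and to deduce the theorem from this.

\section{Preliminaries}

Let $M$ be a closed oriented manifold with a smooth action of $T^2$,
and let $\Omega(M)$ be its complex de Rham algebra. A form has
\emph{weight} $(m,n)$ if pullback by $(u_1,u_2)\in T^2$ multiplies it
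by $u_1^mu_2^n$. Every smooth form is the sum of its homogeneous
components, and their $C^k$-norms decay rapidly in $(m,n)$ for each
$k$.

\subsection{Dynamical twists}

Fix a real invariant function $\phi\in C^\infty(M)$ and write
$\lambda^s=e^{-is\phi}$. For $s\in\R$ let $U^s$ and $V^s$ be the
pullbacks of forms by
$$
p\mapsto(\lambda^{-s/2}(p),1)\cdot p,\qquad
p\mapsto(1,\lambda^{-s/2}(p))\cdot p .
$$
As $\phi$ is invariant, these maps are two flows which commute with
each other and with $T^2$. So $U^s,V^s$ are commuting automorphisms of
$(\Omega(M),\wedge,d)$ which preserve weights and $\int_M$. For
$\alpha$ of weight $(m,n)$ and $\beta$ of weight $(m',n')$ we put
\begin{equation}\label{star}
\alpha\star\beta=V^{m'}\alpha\wedge U^{n}\beta .
\end{equation}
Derivatives of the flows grow at most polynomially in $s$. Hence
(\ref{star}) extends, by summing over components, to a continuous
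product on $\Omega(M)$. On functions it is
$f\star g=\lambda^{-nm'}fg$, the dynamical twist of \cite{Sit}.

\begin{lemma}\label{cycle}
$(\Omega(M),\star,d)$ is a differential graded algebra, and $\int_M$
is a closed graded trace on it.
\end{lemma}
\begin{proof}
It suffices to consider homogeneous forms. If $\gamma$ has weight
$(m'',n'')$, both bracketings of $\alpha\star\beta\star\gamma$ equal
$$
V^{m'+m''}\alpha\wedge U^nV^{m''}\beta\wedge U^{n+n'}\gamma .
$$
The Leibniz rule holds because $d$ preserves weights and commutes with
pullbacks. The integral is closed by Stokes' theorem. It vanishes on
$\alpha\star\beta$ and $\beta\star\alpha$ unless $(m',n')=(-m,-n)$,
and in that case
$$
U^{-n}V^m(\alpha\star\beta)=U^{-n}\alpha\wedge V^m\beta
=(-1)^{|\alpha||\beta|}\,\beta\star\alpha .
$$
Integrating gives the trace property.
\end{proof}

\begin{example}[The four-sphere]\label{sphere}
Let $S^4\subset\R\times\C^2$ be the zero set of
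$r=t^2+a\bar a+b\bar b-1$. Let $T^2$ rotate $a$ and $b$, so that they
have weights $(1,0)$ and $(0,1)$, and take $\phi=\phi(t)$. Then
$U^sa=\lambda^{-s/2}a$ and $V^sb=\lambda^{-s/2}b$, while $U^s$ fixes
$t,b$ and $V^s$ fixes $t,a$. By (\ref{star}),
\begin{equation}\label{order}
\alpha\star\beta=\alpha\wedge\beta\quad
\begin{array}{l}
\text{if $\alpha$ involves only $t,a,\bar a$,}\\
\text{or if $\beta$ involves only $t,b,\bar b$.}
\end{array}
\end{equation}

Write $t=x_0$, $a=x_1+ix_2$, $b=x_3+ix_4$, and let
$E=\sum x_j\partial_j$. We orient $S^4$ by the Riemannian volume form
\begin{equation}\label{omega}
\omega=\tfrac14\,\iota_E(dt\wedge da\wedge d\bar a\wedge db\wedge d\bar b)
=-\iota_E(dx_0\wedge\dots\wedge dx_4),
\end{equation}
so that $\int\omega=\frac83\pi^2$. The flows rotate each three-sphere
$t=\mathrm{const}$, hence they preserve $\omega$. They also preserve
invariant functions. Therefore \emph{every $4$-form of weight $(0,0)$
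is fixed by $U^s$ and $V^s$}. In particular
\begin{equation}\label{central}
f\star\omega=\omega\star f=f\omega,\qquad f\in C^\infty(S^4).
\end{equation}
\end{example}

\section{The instanton projector over $\CS^4_\lambda$}

Let $R=C^\infty[-1,1]$, regarded as functions of $t$. Throughout, $x$
and $x'$ denote elements of $\{a,a^*\}$, and $y$ and $y'$ elements of
$\{b,b^*\}$. We set $\sigma=1$ for the pairs $(x,y)=(a,b),(a^*,b^*)$
and $\sigma=-1$ for the other two. The algebra $\CS^4_\lambda$ is
generated by $a,a^*,b,b^*$ over the central subalgebra $R$, with
relations
\begin{equation}\label{algebra}
xx'=x'x,\quad yy'=y'y,\quad xy=\lambda^\sigma yx,\quad
t^2+aa^*+bb^*=1 .
\end{equation}
Its smooth version is $(C^\infty(S^4),\star)$; see
Proposition~\ref{model}. The instanton projector is $e=\frac12(1+F)$,
where
$$
F=\begin{pmatrix}
t&0&a&b\\ 0&t&-\lambda b^*&a^*\\
a^*&-\bar\lambda b&-t&0\\ b^*&a&0&-t
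\end{pmatrix}.
$$
The relations (\ref{algebra}) give $F^2=1$.

We use the normalized Hochschild complex, in which a chain is zero if
it has $1$ in a position other than the first. Its two differentials
are written $\hb$ and $\hB$, and $\hB^2=\hb\hB+\hB\hb=0$. As usual for
smooth algebras, tensor products are projectively completed; in
particular $R\ts R=C^\infty([-1,1]^2)$. We normalize the Chern
character by
$$
ch_1(e)=\Tr F^{\ts3},\qquad ch_2(e)=\tfrac32\Tr F^{\ts5}.
$$
Since $F^2=1$, only the first and last terms of $\hb\,ch_2(e)$
survive, and
\begin{equation}\label{bB}
\hb\,ch_2(e)=3\cdot 1\ts\Tr F^{\ts3}=\hB\,ch_1(e).
\end{equation}

Let $[f,g,h]$ be the alternating sum of the six permutations of
$f\ts g\ts h$. In $\Tr F^{\ts3}$ the terms $\pm t\ts t\ts t$ cancel,
and each entry $z$ of the upper right block contributes $[t,z,z^*]$.
The contributions of $a$ and $a^*$ cancel, leaving
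\begin{equation}\label{ch1}
ch_1(e)=[t,b,b^*]-[t,\bar\lambda b,\lambda b^*].
\end{equation}

\section{The differential calculus on $\CS^4_\lambda$}

Put $\kappa=\bar\lambda\,d\lambda=-i\phi'(t)\,dt$. The calculus
$\Omega(\CS^4_\lambda)$ of \cite[Section~4]{Sit} is the universal
differential graded algebra over $\CS^4_\lambda$ in which $dt$
commutes with the algebra, $df=f'\,dt$ for $f\in R$, and
\begin{equation}\label{rules}
\begin{aligned}
x\,dx'&=dx'\,x, & x\,dy&=\lambda^{\sigma}dy\,x+\tfrac\sigma2\kappa\,xy,\\
y\,dy'&=dy'\,y, & y\,dx&=\lambda^{-\sigma}dx\,y-\tfrac\sigma2\kappa\,yx .
\end{aligned}
\end{equation}
Let $P$ be the algebra of ordinary forms on $[-1,1]\times\C^2$ that
are polynomial in $a,\bar a,b,\bar b$ with coefficients in $R$. Their
pullbacks to $S^4$ form a dense subspace $P|_{S^4}$ of $\Omega(S^4)$.

\begin{proposition}\label{model}
Sending $t,a,a^*,b,b^*$ to $t,a,\bar a,b,\bar b$ defines an
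isomorphism of differential graded algebras
$\Omega(\CS^4_\lambda)\to(P|_{S^4},\star,d)$.
\end{proposition}
\begin{proof}
\emph{The relations hold.} By (\ref{order}) we need only check those
which mix $x$ and $y$. In them the $\star$-products with $x$ or $dx$
on the left are the ordinary ones, and (\ref{star}) gives
\begin{align*}
y\star x&=(\lambda^{-\sigma/2}y)(\lambda^{-\sigma/2}x)
=\lambda^{-\sigma}xy,\\
dy\star x&=d(\lambda^{-\sigma/2}y)\,\lambda^{-\sigma/2}x
=\lambda^{-\sigma}(x\,dy-\tfrac\sigma2\kappa\,xy),\\
y\star dx&=\lambda^{-\sigma/2}y\,d(\lambda^{-\sigma/2}x)
=\lambda^{-\sigma}(y\,dx-\tfrac\sigma2\kappa\,xy).
\end{align*}
These are the required relations, so we have a homomorphism
$j:\Omega(\CS^4_\lambda)\to(\Omega(S^4),\star,d)$.

\emph{Ordered products span.} The defining relations and their
differentials show that $R$ and $dt$ are graded central in
$\Omega(\CS^4_\lambda)$, and that $a,a^*,da,da^*$ graded commute among
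themselves, as do $b,b^*,db,db^*$. We may thus define a linear map
$o:P\to\Omega(\CS^4_\lambda)$ by $o(\alpha\wedge\beta)=\alpha\beta$,
for $\alpha$ a form in $t,a,\bar a$ and $\beta$ a form in $b,\bar b$.
Modulo $dt$, each of $y,dy$ moves past each of $x,dx$ at the cost of a
factor $\pm\lambda^{\pm1}$. Thus
$\Omega(\CS^4_\lambda)=o(P)+dt\,\Omega(\CS^4_\lambda)$, and since
$(dt)^2=0$, the map $o$ is onto. By (\ref{order}), $j\circ o$ is the
pullback to $S^4$. So the image of $j$ is $P|_{S^4}$.

\emph{Injectivity.} The map $o$ kills $rP+dr\wedge P$, because
$$
o(r\,\alpha\wedge\beta)=\alpha\,r\,\beta=0,\qquad
o(dr\wedge\alpha\wedge\beta)=\pm\alpha\,dr\,\beta=0 .
$$
It remains to show that a form $\theta\in P$ with zero pullback to
$S^4$ lies in $rP+dr\wedge P$. From $\iota_Edr=2(r+1)$ we get, for all
$\theta\in P$,
\begin{equation}\label{euler}
\theta=\tfrac12\,\iota_E(dr\wedge\theta)-r\theta
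+\tfrac12\,dr\wedge\iota_E\theta .
\end{equation}
If $\theta$ has zero pullback, the coefficients of $dr\wedge\theta$
vanish on $S^4$. Divide such a coefficient by $r$, which is monic and
quadratic in $x_1$. The remainder $g_0+g_1x_1$, with
$g_0,g_1\in R[x_2,x_3,x_4]$, vanishes at two values of $x_1$ whenever
$t^2+x_2^2+x_3^2+x_4^2<1$, so it is zero. Hence $dr\wedge\theta\in rP$,
and (\ref{euler}) completes the proof.
\end{proof}

From now on we identify $\Omega(\CS^4_\lambda)$ with its image.

\begin{corollary}\label{partone}
$\Omega^k(\CS^4_\lambda)=0$ for $k>4$, and $\Omega^4(\CS^4_\lambda)$
is free of rank one on the central element
$$
\omega=\tfrac14\left(t\,da\,da^*db\,db^*-2a\,dt\,da^*db\,db^*
+2\,dt\,da\,da^*db\,b^*\right).
$$
Integration over $S^4$ is a closed graded trace with
$\int\omega=\frac83\pi^2$. Consequently
$(f_0,\dots,f_4)\mapsto\int f_0\star df_1\star\dots\star df_4$ is a
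cyclic cocycle. The same holds for the smooth calculus
$(\Omega(S^4),\star,d)$.
\end{corollary}
\begin{proof}
By (\ref{order}) the displayed products are undeformed. The formula
is the expansion of (\ref{omega}), simplified by wedging $dr=0$ with
$dt\wedge db\wedge d\bar b$ and with $dt\wedge da\wedge d\bar a$. If
$\theta\in P$ has degree $4$, then
$dr\wedge\theta=g\,dt\wedge da\wedge d\bar a\wedge db\wedge d\bar b$
with $g\in P$, and (\ref{euler}) gives $\theta|_{S^4}=2g\,\omega$. As
$\omega$ vanishes nowhere, (\ref{central}) shows that it is a central
free generator. The rest follows from $\dim S^4=4$ and
Lemma~\ref{cycle}.
\end{proof}

This is the integral of \cite{Sit}: to integrate $f\star\omega$, write
$f$ with $a,a^*$ to the left of $b,b^*$ and integrate the
corresponding function on $S^4$.

\subsection{The Chern character}

Let
$$
(m_i)=(-\tfrac12,-\tfrac32,-\tfrac32,-\tfrac12),\qquad
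(n_i)=(\tfrac12,-\tfrac12,\tfrac12,-\tfrac12).
$$
Call a $4\times4$ matrix $X$ of forms \emph{adapted} if $X_{ij}$ has
weight $(m_i-m_j,n_i-n_j)$. The matrix $F$ is adapted, and so are
products and differentials of adapted matrices. For adapted $X$ define
$$
\Phi(X)_{ij}=U^{-n_i}V^{m_j}X_{ij}.
$$

\begin{lemma}\label{untwist}
For adapted $X,Y$ we have $\Phi(X\star Y)=\Phi(X)\wedge\Phi(Y)$ and
$\Phi(dX)=d\Phi(X)$. If $X$ has degree $4$, then $\Tr\Phi(X)=\Tr X$.
\end{lemma}
\begin{proof}
Applying $U^{-n_i}V^{m_k}$ to
$X_{ij}\star Y_{jk}=V^{m_j-m_k}X_{ij}\wedge U^{n_i-n_j}Y_{jk}$ gives
$\Phi(X)_{ij}\wedge\Phi(Y)_{jk}$. Pullbacks commute with $d$. Diagonal
entries have weight $(0,0)$, so in degree $4$ they are fixed by the
flows (Example~\ref{sphere}).
\end{proof}

\begin{proposition}\label{charge}
In $\Omega(\CS^4_\lambda)$ we have $\Tr\big(F(dF)^4\big)=96\,\omega$
and $\Tr\big(e(de)^4\big)=3\,\omega$. Hence
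$$
-\frac1{8\pi^2}\int\Tr(e\,de\,de\,de\,de)=-1,
$$
and $\Tr\big(e(de)^4\big)$ is not exact.
\end{proposition}
\begin{proof}
By Lemma~\ref{untwist} we may replace $F$ by $\Phi(F)$ and use
ordinary products, as we do throughout this proof. Put
$\zeta=\lambda^{1/4}$. The definition of $\Phi$ gives
$$
\Phi(F)=\begin{pmatrix}t&\zeta q\\ \bar\zeta q^*&-t\end{pmatrix},
\qquad q=\begin{pmatrix}a&b\\-\bar b&\bar a\end{pmatrix};
$$
for instance $\Phi(F)_{23}=V^{-3/2}(-\lambda\bar b)=-\zeta\bar b$. Thus
$\Phi(F)=GF_0G^{-1}$, where $G=\diag(\zeta,\zeta,1,1)$ and $F_0$ is
the classical matrix, obtained for $\phi=0$.

With $Q=\zeta q$ we have
$$
(d\Phi(F))^2=\begin{pmatrix}dQ\,dQ^*&2\,dt\,dQ\\
-2\,dt\,dQ^*&dQ^*dQ\end{pmatrix}.
$$
Both $d\zeta$ and the differential of $qq^*=q^*q=1-t^2$ are multiples
of $dt$. Therefore $dt\,dQ=\zeta\,dt\,dq$ and
$$
dQ\,dQ^*=dq\,dq^*+\bar\zeta\,d\zeta\;d(qq^*)=dq\,dq^*,
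$$
and likewise for the second row. So
$(d\Phi(F))^2=G(dF_0)^2G^{-1}$, and the traces are those of $F_0$.

The classical computation is short. Write $F_0=\sum x_j\gamma_j$. The
constant matrices $\gamma_j$ anticommute and square to $1$, and
multiplying them out gives $\gamma_0\gamma_1\gamma_2\gamma_3\gamma_4=-1$.
A product of three distinct $\gamma_j$ anticommutes with the remaining
two, so it is traceless. Hence only terms with five distinct indices
contribute to
$$
\Tr\big(F_0(dF_0)^4\big)=-4\cdot4!\;\iota_E(dx_0\wedge\dots\wedge dx_4)
=96\,\omega .
$$
Also $\Tr(dF_0)^4=0$, by graded cyclicity of the matrix trace. Since
$e(de)^4=\frac1{32}(1+F)(dF)^4$, its trace is $3\omega$, with integral
$8\pi^2$.
\end{proof}

We turn to $ch_1(e)$. By (\ref{ch1}) it is a chain over the closed
subalgebra $\CB$ of $(C^\infty(S^4),\star)$ generated by $R,b,b^*$.
This algebra is commutative, and so is the calculus it generates (in
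the graded sense), by (\ref{order}).

\begin{proposition}\label{trivial}
Let $\psi(t)=-i\int_0^ts\,\phi'(s)\,ds$ and $\chi=\psi\ts bb^*$. There
is a $3$-chain $\xi$ over $\CB$, polynomial in $b,b^*$, such that
$$
ch_1(e)=\hB\chi+\hb\xi .
$$
\end{proposition}
\begin{proof}
For $h\in\CB$ consider the usual shuffle products (cf.\ \cite{Loday})
\begin{align*}
(f\ts g)\times h&=f\ts g\ts h-f\ts h\ts g,\\
(f\ts g\ts k)\times h&=f\ts g\ts k\ts h-f\ts g\ts h\ts k
+f\ts h\ts g\ts k .
\end{align*}
Expanding, and using commutativity, we get
$\hb(c\times h)=(\hb c)\times h$ for every $2$-chain $c$. For $u\in R$
let $D_u\in R\ts R$ be the smooth function
$(u(t_1)-u(t_0))/(t_1-t_0)$. Then
\begin{align*}
\hb(f\ts g\ts k)&=fg\ts k-f\ts gk+fk\ts g,\\
\hb\big((f\ts1)D_u\ts t\big)&=fu'\ts t-f\ts u .
\end{align*}
Denote by $f\,\delta g\,\delta h$ the class of $(f\ts g)\times h$
modulo boundaries. It is antisymmetric in $g,h$, and by the two
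formulas above it obeys the Leibniz rule and the chain rule
$\delta u=u'\delta t$ in each of them. So we can calculate as with
two-forms.

The class of $[t,z,z^*]$ is
$t\,\delta z\,\delta z^*+z\,\delta z^*\delta t+z^*\delta t\,\delta z$.
For $z=\bar\lambda b$ we have
$$
\delta z=\bar\lambda(\delta b+i\phi'b\,\delta t),\qquad
\delta z^*=\lambda(\delta b^*-i\phi'b^*\delta t).
$$
Since $\delta t\,\delta t=0$, the last two terms of the class are the
same as for $z=b$, while
$\delta z\,\delta z^*=\delta b\,\delta b^*+i\phi'\,\delta t\,\delta(bb^*)$.
By (\ref{ch1}) the class of $ch_1(e)$ is therefore
$$
-it\phi'\,\delta t\,\delta(bb^*)=\delta\psi\,\delta(bb^*).
$$
This is the class of $\hB\chi=1\ts\psi\ts bb^*-1\ts bb^*\ts\psi$. The
chain $\xi$ is the finite sum of the chains $c\times h$ used along the
way.
\end{proof}

Let $\pi$ be the map
$f_0\ts\dots\ts f_k\mapsto f_0\star df_1\star\dots\star df_k$.

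\begin{corollary}
The chain $v=ch_2(e)+\hB\xi$ is a Hochschild cycle, and
$\pi(v)=144\,\omega$. The first Chern form is exact:
$\Tr(e\,de\,de)=\frac14\,d\big(\psi\,d(bb^*)\big)$.
\end{corollary}
\begin{proof}
By (\ref{bB}), $\hb v=\hB(ch_1(e)-\hb\xi)=\hB^2\chi=0$. The form
$\pi(\hB\xi)$ is a $4$-form in the three variables $t,b,\bar b$, so it
vanishes, and $\pi(v)=\frac32\cdot96\,\omega$ by
Proposition~\ref{charge}. Next, $dF_{ij}$ and $dF_{ji}$ anticommute by
(\ref{order}), so $\Tr(dF\,dF)=0$. As $\pi$ kills boundaries over
$\CB$,
$$
8\Tr(e\,de\,de)=\pi(ch_1(e))=\pi(\hB\chi)=2\,d\psi\,d(bb^*).\qedhere
$$
\end{proof}

Thus $\Tr(e\,de\,de)=\frac14\,t\,\kappa\,d(bb^*)$. The factor $t$ is
missing from the corresponding formula in \cite{Sit}, which does not
affect exactness.

\begin{remark}
The completion of tensor products is left implicit in \cite{Sit}, but
Proposition~\ref{trivial} requires it. Take $\phi(t)=t$ and put
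$\rho=bb^*$. With algebraic tensor products, $\hB\chi+\hb\xi$ would
map to an exact K\"ahler form of $\CB$. But (\ref{ch1}) maps to
$2t\,\kappa\,d\rho-4\rho\,\kappa\,dt$, whose differential is
$6\,dt\,\kappa\,d\rho$. This is not zero, because the Taylor series of
$t$, $e^{-it}$ and $\rho$ at $t=b=0$ are algebraically independent.
\end{remark}

\section{Conclusions}

The calculus on a dynamical sphere has the classical forms, the
classical differential and the classical integral. Only the product
changes, by the pullbacks in (\ref{star}). On adapted matrices that
change can be undone, so the top Chern form of the instanton is
$3\omega$ for every $\phi$. The function $\phi$ remains visible in the
first Chern character, through the chain $\chi=\psi\ts bb^*$.

Lemma~\ref{cycle} uses nothing about the sphere. It provides a cycle
over the dynamical twist of every closed oriented manifold with an
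action of $T^2$.

\end{document}
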